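\documentclass[11pt,reqno]{amsart}
\usepackage[text={155mm,240mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cJ}{\mathcal J}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cHom}{\mathcal Hom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\coker}{coker}

\begin{document}

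\title{On the blow-ups of projective spaces along scrolls over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the blow-up of a projective space along a linearly normal scroll $\PP(E)$ over a curve of genus $g$ is of Fano type whenever $\mu_{\min}(E)\geq \deg E/(\rk E+1)+3g+2$. Hence the symbolic Rees algebra of the scroll is finitely generated. For $g\geq 2$ we also describe the small modifications of the blow-up, and show that the Hilbert functions of the symbolic powers depend only on genus, rank and degree. The proof uses moduli spaces of framed bundles, whose singularities we control by adding a parabolic structure at one point.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y\subset\PP^N$ be a smooth complex projective variety with homogeneous ideal $I$, and let $X$ be the blow-up of $\PP^N$ along $Y$. The forms vanishing to order at least $m$ along $Y$ make up the symbolic power $I^{(m)}$. In \cite{Cow84} Cowsik asked whether the \emph{symbolic Rees algebra} $\bigoplus_{m\geq0}I^{(m)}$ of a prime ideal is finitely generated. In our situation this means that $X$ is a \emph{Mori dream space} in the sense of Hu and Keel \cite{HK00}. By \cite{BCHM10} it holds when $X$ is of \emph{Fano type} (see Section \ref{sec:main}).

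The answer is negative in general \cite{Rob85}, even for smooth space curves \cite{Cut00}, so one asks for which $Y$ it is positive. The basic example is a curve embedded by a complete linear system of large degree. Building on work of Bertram \cite{Ber92}, Thaddeus \cite{Tha94} showed that $X$ is then joined by flips to smooth moduli spaces of rank two stable pairs. He deduced a formula for the number of forms with given multiplicity along the curve, which does not depend on the moduli of the curve.

The next case is that of a scroll $Y=\PP(E)$, where $E$ is a vector bundle on a curve. In genus zero, finite generation was proved by straightening laws: by Conca \cite{Con98} for rational normal curves, and by Nam \cite{Nam11} for balanced rational normal scrolls. In any genus, Choe and Hitching \cite{CH10} related the secant varieties of $Y$ to the stability of extensions. To our knowledge, finite generation has remained open for scrolls of dimension at least two in positive genus, and for unbalanced rational scrolls beyond special cases. One obstacle is that the moduli spaces which replace those of Thaddeus have obstructed deformation theory. This already happens for the $k$-pairs of \cite{BDW96}.

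Here we treat scrolls of every dimension over curves of every genus.

\begin{thm}[Main theorem, see Theorem \ref{main}]\label{intro}
Let $E$ be a vector bundle of rank $r$ and degree $d$ on a smooth complex projective curve of genus $g$, and assume
\begin{equation}\label{hyp}
\mu_{\min}(E)\geq \frac{d}{r+1}+3g+2 .
\end{equation}
Then the blow-up $X$ of $\PP(H^0(E))$ along $Y=\PP(E)$ is of Fano type. The symbolic Rees algebra of $Y$ is finitely generated and has rational singularities.

If $g\geq2$, every small $\QQ$-factorial modification of $X$ is a moduli space of framed bundles of rank $r+1$, and the Hilbert function of each $I^{(m)}$ depends only on $g$, $r$, $d$ and $m$.
\end{thm}

Neither the curve nor the bundle has to be general, and $E$ need not be semistable. Every bundle satisfies \eqref{hyp} after a twist by a line bundle of large degree. For a rational normal scroll $S(a_1,\dots,a_r)$ the condition reads $\min a_i\geq (\sum a_i)/(r+1)+2$.

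We make no claim about scrolls which fail \eqref{hyp}, and the term $3g+2$ is not optimized. The coefficient $1/(r+1)$ is the natural limit of the method: if $\mu_{\min}(E)<(d+2g-2)/(r+1)$, no extension of $E$ by the canonical bundle is semistable.

We choose the stability parameter so that the moduli space is weak Fano, and compare it with $X$ in codimension one. This scheme goes back to \cite{Tha94}, and was used for parabolic bundles by Sun and Zhou \cite{SZ20} and by Moon and Yoo \cite{MY20}. The main new step is Theorem \ref{sing}, on the singularities of the moduli spaces.

The sections are arranged as follows.

In Section \ref{sec:basics}, we fix notation and define stability of framed bundles.

In Section \ref{sec:moduli}, we introduce their moduli spaces and prove that they have rational singularities.

In Section \ref{sec:codim}, we show that the unstable locus has codimension at least two.

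In Section \ref{sec:theta}, we identify $X$ with one of the moduli spaces and study the theta line bundles.

In Section \ref{sec:main}, we recall the facts needed about Fano type varieties and complete the proof.

\section{Basics of scrolls and framed bundles}\label{sec:basics}

\subsection{Scrolls and extensions}

Let $C$ be a smooth complex projective curve of genus $g\geq0$, with canonical bundle $\omega$. We write $\mu_{\max}$ and $\mu_{\min}$ for the extreme Harder--Narasimhan slopes. Throughout, $E$ is a bundle of rank $r\geq1$ and degree $d$ satisfying \eqref{hyp}. Put
\[
\Lambda=\det E\otimes\omega,\quad \mu=\frac{\deg\Lambda}{r+1},\quad N=d-r(g-1)-1,\quad T=\mu-2g+2,\quad t_0=\frac{N+1}{r+2}.
\]
The letter $V$ denotes a bundle of rank $r+1$ and determinant $\Lambda$, hence of slope $\mu$. We set
\[
n=\chi(V^*\otimes E)=d-r(r+3)(g-1).
\]

\begin{lem}\label{numbers}
We have $\mu_{\min}(E)>\mu+2g+2$, $\ \mu_{\min}(E)\geq 2g+2$ and $1<t_0<T-1$.
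\end{lem}

\begin{proof}
The first inequality follows from \eqref{hyp} and $\mu<d/(r+1)+g$. Since $d\geq r\mu_{\min}(E)$, \eqref{hyp} also gives $\mu_{\min}(E)\geq(r+1)(3g+2)$. This implies the second inequality, and $N+1\geq r(2r+3)>r+2$. Finally
\[
(r+1)(r+2)(T-t_0)=n=r(r+1)\Big(\frac dr-\mu-g+1\Big)>3r(r+1)\geq(r+1)(r+2).\qedhere
\]
\end{proof}

In particular $H^1(E(-D))=0$ for every effective divisor $D$ of degree at most two. So the bundle $Y=\PP(E)$ of one dimensional quotients is embedded in $\PP^N$, the space of lines in
\[
H^0(E)^*=\Ext^1(E,\omega).
\]
Let $X$ be the blow-up of $\PP^N$ along $Y$, let $Z$ be the exceptional divisor, and let $H$ be the pull-back of a hyperplane.

A point $y\in Y$ over $x\in C$ is the same as a subsheaf $E_y\subset E$ with quotient $\CC_x$. A nonzero class $e\in\Ext^1(E,\omega)$ defines a point of the fibre $Y_x$ exactly when it dies in $\Ext^1(E,\omega(x))=H^0(E(-x))^*$. The hyperplane section given by $s\in H^0(E)$ is singular at $y$ exactly when $s\in H^0(E_y(-x))$. Therefore
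\begin{equation}\label{normal}
\text{the fibre $Z_y$ is the space of lines in } H^0(E_y(-x))^*=\Ext^1(E_y,\omega(x)).
\end{equation}

\subsection{Framed bundles}

\begin{defn}
A \emph{framed bundle} is a pair $(V,\phi)$, with $V$ as above and $\phi:V\to E$ nonzero. Let $t\in(1,T)$ be rational. We call $(V,\phi)$ \emph{$t$-stable} if
\begin{equation}\label{stab}
\mu_{\max}(\ker\phi)<t+2g-2<\mu_{\min}(V).
\end{equation}
We call $t$ \emph{regular} if $(r+1)!\,t\notin\ZZ$. The \emph{chamber} of a regular $t$ is its connected component in $(1,T)\setminus\frac1{(r+1)!}\ZZ$.
\end{defn}

Stability is constant on each chamber. If $\phi$ is onto, then $V$ is an extension of $E$ by $\omega$. If $\phi$ has image $E_y$, then $V$ is an extension of $E_y$ by $\omega(x)$. In both cases the isomorphism class of $(V,\phi)$ is the extension class up to a scalar.

\begin{lem}\label{small}
For regular $t\in(1,2)$, the $t$-stable framed bundles are exactly:
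\begin{enumerate}
\item the extensions of $E$ by $\omega$ given by the points of $\PP^N\setminus Y$;
\item the nonsplit extensions of $E_y$ by $\omega(x)$, where $y\in Y$ lies over $x$.
\end{enumerate}
\end{lem}

\begin{proof}
Here $2g-1<t+2g-2<2g$. Let $K=\ker\phi$ have rank $s$. Then $\coker\phi$ has rank $s-1$, so
\[
\deg K=2g-2+\deg\coker\phi\geq 2g-2+(s-1)(2g+2).
\]
If $s\geq2$, this is at least $2gs$. So the first inequality of \eqref{stab} holds if and only if $\coker\phi$ has finite length $j\leq1$.

Assume this. The image of $\phi$ then has minimal slope at least $2g+2-j$. Let $G$ be a quotient bundle of $V$ of rank $s$ and slope less than $2g$. The map $K\to G$ is nonzero, and its cokernel is a quotient of the image of $\phi$. Hence
\[
\deg G\geq 2g-2+j+(s-1)(2g+2-j),
\]
which forces $s=1$. Thus either $G=K$ and the extension splits, or $j=0$ and $G=\omega(x)$ for some $x$. For a nonsplit extension, the latter happens exactly when its class lies in $Y_x$.
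\end{proof}

\section{Moduli space of stable framed bundles}\label{sec:moduli}

\subsection{Construction of the moduli space}

Let $\cB$ be the stack of bundles $V$ with a chosen isomorphism $\det V\cong\Lambda$. It is smooth and irreducible. Let $\cP$ be the stack of framed bundles. An object of $\cP$ over $S$ is a bundle $\cV$ on $C\times S$ with a map $\cV\to E\boxtimes\cO_S$ which is nonzero on every fibre, such that $\det\cV\cong\Lambda\boxtimes\delta$ for some line bundle $\delta$ on $S$. We write $\pi$ for any projection along $C$.

\begin{prop}\label{exist}
For regular $t$, the $t$-stable framed bundles form an open substack $M_t\subset\cP$, which is a projective scheme.
\end{prop}

\begin{proof}
Put $\tau=t+2g-2$ and $\sigma=\deg\Lambda-(r+1)\tau>0$. Huybrechts and Lehn call a coherent sheaf $V$ of rank $r+1$ and degree $\deg\Lambda$, with a nonzero map $\phi:V\to E$, stable with respect to $\sigma$ if
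\[
\deg V'-\varepsilon(V')\sigma<\tau\rk V'\qquad\text{for all } 0\neq V'\subsetneq V .
\]
Here $\varepsilon(V')$ is $0$ if $\phi(V')=0$ and $1$ otherwise. Semistability is defined by the weak inequality. By \cite[Theorem 0.1]{HL95} there is a projective moduli scheme of semistable objects, and its stable locus is a fine moduli space.

A semistable $V$ has no torsion, since torsion is killed by $\phi$. For $V'\subset\ker\phi$, the inequality says that $V'$ has slope less than $\tau$. For the other $V'$, it says that $\deg(V/V')>\tau\rk(V/V')$. Since $\sigma>0$, the first condition implies the second one for $V'\subset\ker\phi$ as well. So stability is equivalent to \eqref{stab}, and for regular $t$ it agrees with semistability.

If an automorphism $f$ of a stable object preserves $\phi$, then $f-1$ maps $V$ to $\ker\phi$, and so vanishes by \eqref{stab}. We take for $M_t$ the fibre over $\Lambda$ of the determinant morphism.
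\end{proof}

\subsection{Singularities of $\cP$}

Let $U\subset\cB$ be the open substack where $\mu_{\max}(V)\leq\mu+2$. It is nonempty, as it contains a direct sum of line bundles whose degrees differ by at most one. Lemma \ref{numbers} and Serre duality give
\begin{equation}\label{vanish}
\Ext^1(V,E(-D))=0\qquad\text{for } V\in U,\ \deg D\leq2 .
\end{equation}
Let $\fa\subset\cO_{\cB}$ be the zeroth Fitting ideal of $R^1\pi_*\cHom(\cV,E)$, where $\cV$ is the universal bundle. Multiplier ideals commute with smooth pull-back, so they make sense on smooth stacks.

\begin{prop}\label{key}
The log canonical threshold of $\fa$ is at least $(r+1)/r$ at every point of $\cB$.
\end{prop}

The proof propagates a multiplier ideal along rational curves. This idea is due to Hwang \cite{Hw07}; see \cite{Smi17} for the case of flag varieties.

\begin{proof}
Fix $x\in C$. Let $\cB'\to\cB$ be the bundle of complete flags at $x$. We view its points as chains
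\[
V=V_0\subset V_1\subset\dots\subset V_{r+1}=V(x)
\]
with successive quotients of length one, extended by $V_{i+r+1}=V_i(x)$. For $0\leq i\leq r$, forgetting $V_i$ and its translates defines a $\PP^1$-bundle $p_i:\cB'\to\cB_i$. Its fibre is the space of lines in $V_{i+1}/V_{i-1}$.

Any two points of $\cB'$ are joined by a chain of fibres of the $p_i$. Indeed, any two objects of $\cB$ are isomorphic over the affine curve $C\setminus\{x\}$. So the two points come from the affine flag variety of $SL_{r+1}$, where the claim follows from the Bruhat decomposition.

For $0\leq i\leq r$, let $\fa_i\subset\cO_{\cB'}$ be the zeroth Fitting ideal of $R^1\pi_*\cHom(\cV_i,E)$. These sheaves are quotients of $R^1\pi_*\cHom(\cV(x),E)$, so $\fa_i\neq0$ by \eqref{vanish}. They surject onto the sheaf with $i=0$, so $\fa_i\subset\fa_0=\fa\cO_{\cB'}$. Thus
\[
0\neq\fb:=\fa_0\fa_1\cdots\fa_r\subset\fa^{r+1}\cO_{\cB'} .
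\]

Fix $i$, and take a smooth affine chart $B\to\cB_i$ over which $p_i$ is $\PP^1\times B\to B$. We claim that $\fb\otimes\cO(r)$ is globally generated on $\PP^1\times B$. For $j\neq i$, the ideal $\fa_j$ is pulled back from $B$. For $j=i$, note that $\cV_{i+1}/\cV_i$ is $\cO(1)$, supported at $x$. After shrinking $B$ we get an exact sequence
\[
\cO(-1)^{\oplus r}\longrightarrow R^1\pi_*\cHom(\cV_{i+1},E)\longrightarrow R^1\pi_*\cHom(\cV_i,E)\longrightarrow0 .
\]
The middle term is pulled back from $B$, so it has a presentation $A\to A'$ by free $\cO_B$-modules. The first map lifts to $A'$, because $H^1(\cO(1)\boxtimes\mathcal G)=0$ for all coherent $\mathcal G$ on $B$. So $\fa_i$ is generated by the minors of size $\rk A'$ of a map $A\oplus\cO(-1)^{\oplus r}\to A'$. These have degree at most $r$ on $\PP^1$, which proves the claim.

Let $0<c<1/r$ be rational, and let $\cJ$ be the multiplier ideal of $\fb^c$. The $\QQ$-line bundle $\cO(1-cr)$ is ample over $B$. The relative Nadel vanishing theorem \cite[\S9.4]{Laz04} therefore gives
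\[
H^1(\PP^1\times B,\cJ\otimes\cO(-1))=0 .
\]
By relative Castelnuovo--Mumford regularity \cite[\S1.8]{Laz04}, $\cJ$ is generated on $\PP^1\times B$ by its global sections, and these are functions on $B$.

So the zero set of $\cJ$ is a union of fibres of $p_i$, for every $i$. It is therefore empty or all of $\cB'$. As $\fb\neq0$, it is empty. Hence $\fa^{(r+1)c}$ has trivial multiplier ideal, and we let $c$ tend to $1/r$.
\end{proof}

We write $B_m$ for the scheme of $m$-jets of $B$, and use two theorems of Musta\c t\u a.
\begin{enumerate}
\item[(M1)] On a smooth variety, the arcs along which an ideal $\fa$ has order at least $\ell$ have codimension at least $\ell\cdot\lct(\fa)$ \cite{Mus02}.
\item[(M2)] A local complete intersection variety has rational singularities if and only if all its jet schemes are irreducible \cite{Mus01}.
\end{enumerate}

\begin{lem}\label{jets}
Let $B$ be a smooth irreducible variety, and let $u:\cO_B^{n+e}\to\cO_B^e$ be a matrix whose ideal $\fa$ of $e\times e$ minors has $\lct(\fa)\geq c>1$. Then:
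\begin{enumerate}
\item the locus where $u$ has corank at least $\ell$ has codimension at least $c\ell$;
\item the scheme $W=\{(b,v):u(b)v=0\}$ is an integral local complete intersection of dimension $\dim B+n$, with rational singularities.
\end{enumerate}
\end{lem}

\begin{proof}
For $\gamma\in B_m$, let $\ell(\gamma)$ be the length of the cokernel of the matrix $u(\gamma)$ over $\CC[z]/(z^{m+1})$. Along any arc lifting $\gamma$, the cokernel has length at least $\ell(\gamma)$, so $\fa$ has order at least $\ell(\gamma)$. By (M1), the locus $\{\ell(\gamma)\geq\ell\}$ has codimension at least $c\ell$ in $B_m$. The case $m=0$ is (1).

The fibre of $W_m\to B_m$ over $\gamma$ is a vector space of dimension $n(m+1)+\ell(\gamma)$. Since $c>1$, the part of $W_m$ where $\ell(\gamma)>0$ has dimension less than $(\dim B+n)(m+1)$. Counting equations, every component of $W_m$ has at least this dimension. The remaining part is a vector bundle over an open subset of the irreducible variety $B_m$. So $W_m$ is irreducible.

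For $m=0$ we find that $W$ is a generically smooth local complete intersection, hence reduced. Now apply (M2).
\end{proof}

\begin{thm}\label{sing}
The stack $\cP$ is integral, and is a local complete intersection with rational singularities. In particular every nonempty $M_t$ is a Gorenstein projective variety with canonical singularities.
\end{thm}

\begin{proof}
On a small smooth chart $B$ of $\cB$, represent $R\pi_*\cHom(\cV,E)$ by a matrix $u$. The scheme $W$ of Lemma \ref{jets} then parametrizes all maps $V\to E$, and the lemma applies by Proposition \ref{key}. These schemes are charts of a stack $\mathcal W$, which is the closure of a vector bundle over $U$ and so is irreducible. The complement of the zero section of $\mathcal W$ is the $\mathbb G_m$-torsor over $\cP$ of trivializations of $\delta$. This proves the first claim. The second follows since rational Gorenstein singularities are canonical.
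\end{proof}

\section{Codimension estimate}\label{sec:codim}

A nonempty Harder--Narasimhan stratum of $\cB$, with ranks $r_i$ and slopes $\mu_1>\dots>\mu_s$, has codimension
\[
\sum_{i<j}r_ir_j(\mu_i-\mu_j+g-1),
\]
see \cite{AB83}. Every term is nonnegative, since the slopes are integers when $g=0$. If $g\geq2$, every unstable stratum has codimension at least two. In any genus, keeping only the terms with $i=1$, or only those with $j=s$, we get
\begin{equation}\label{HN}
\operatorname{codim}\ \geq\ (r+1)\max(\mu_1-\mu,\ \mu-\mu_s)-r .
\end{equation}
Put $T'=T$ if $g\geq2$, and $T'=T-1$ if $g\leq1$. By Lemma \ref{numbers}, $1<t_0<T'$.

\begin{prop}\label{codim}
For regular $t\in(1,T')$, the complement of $M_t$ in $\cP$ has codimension at least two.
\end{prop}

\begin{proof}
We may work on $\mathcal W$. By \eqref{HN}, $\cB\setminus U$ has codimension at least $r+2$. By Proposition \ref{key} and Lemma \ref{jets}(1), its part where $\dim\Ext^1(V,E)=\ell$ has codimension at least $\max(r+2,\ \ell+\ell/r)$. The fibres of $\mathcal W$ over this part have dimension $n+\ell$. So its inverse image has codimension at least $\max(r+2-\ell,\ \ell/r)$, which exceeds $1$ for every $\ell\geq0$.

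It remains to work over $U$, where $\mathcal W$ is a vector bundle. The bundles with $\mu_{\min}(V)\leq t+2g-2$ have codimension at least two. For $g\geq2$ this holds because they are unstable. For $g\leq1$ it follows from \eqref{HN}, as $\mu-\mu_{\min}(V)\geq T-t>1$.

Now fix $V\in U$. If $\coker\phi$ has length at most one, then $\ker\phi$ is a line bundle of degree at most $2g-1$, and the first inequality of \eqref{stab} holds. Otherwise $\phi$ factors through a subsheaf $E'\subset E$ of colength two. These subsheaves form a Quot scheme of dimension $2r$. Each contains $E(-D)$ for some $D$ of degree two, so by \eqref{vanish} the subspace $\Hom(V,E')\subset\Hom(V,E)$ has codimension $2(r+1)$. Hence such $\phi$ have codimension at least two.
\end{proof}

\section{The blow-up and the theta line bundles}\label{sec:theta}

\subsection{The blow-up as a moduli space}

On $\cP$ we have the line bundles $\delta$ and $\lambda=\det R\pi_*\cV$, which we write additively. For $r=1$ the following result is in \cite{Tha94}.

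\begin{prop}\label{blowup}
For regular $t\in(1,2)$ there is an isomorphism $X\cong M_t$, under which
\[
\delta=H-Z,\qquad\lambda=(g-1)H-gZ .
\]
\end{prop}

\begin{proof}
On $C\times\PP^N$ consider the universal extension
\[
0\longrightarrow\omega\boxtimes\cO(1)\longrightarrow\cV^0\longrightarrow E\boxtimes\cO\longrightarrow0 .
\]
Let $\Gamma\subset C\times Y$ be the graph of $Y\to C$, and put $\mathcal Q=(\omega\boxtimes\cO_Y(1))(\Gamma)$. The push-out of $\cV^0|_{C\times Y}$ to $\mathcal Q$ splits on each fibre. Since $\Hom(E,\omega(x))=0$ for all $x$ and $Y$ is reduced, it splits globally. We get a map $\cV^0|_{C\times Y}\to\mathcal Q$ which extends the inclusion of $\omega\boxtimes\cO_Y(1)$.

This map is onto on the fibre over each $y$, as otherwise $\cV^0_y$ would split. Its kernel on that fibre maps isomorphically onto a subsheaf of $E$ of colength one. The extension class vanishes on this subsheaf, so it is $E_y$.

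Pull back to $C\times X$, and let $\cV$ be the kernel of $\cV^0\to\mathcal Q|_{C\times Z}$. It is locally free and has a map to $E$. At a point of $Z_y$ it is an extension
\[
0\longrightarrow\omega(x)\longrightarrow V\longrightarrow E_y\longrightarrow0,
\]
framed by $E_y\subset E$.

To find the class of this extension, restrict to the strict transform of a line $e+z\dot e$ through $y=[e]$ which is not tangent to $Y$. In frames adapted to $E_y\subset\cV^0_y$, the passage from $\cV^0$ to $\cV$ changes the transition matrices by
\[
\begin{pmatrix}\alpha&\beta\\ z\gamma&\eta\end{pmatrix}\longmapsto\begin{pmatrix}\alpha&z\beta\\ \gamma&\eta\end{pmatrix}.
\]
So the new extension class is the image of the Kodaira--Spencer class of $\cV^0$ in $\Ext^1(E_y,\omega(x))$. This is the image of $\dot e$ under $\Ext^1(E,\omega)\to\Ext^1(E_y,\omega(x))$.

By \eqref{normal} and Lemma \ref{small}, the family $\cV$ defines a bijective morphism $X\to M_t$. It is an isomorphism, as $M_t$ is normal by Theorem \ref{sing}. For $\cV^0$ the two determinants are $H$ and $(g-1)H$. The modification subtracts $Z$ from the first and $\chi(\omega(x))Z=gZ$ from the second.
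\end{proof}

\begin{cor}\label{sqm}
For regular $t\in(1,T')$, the variety $M_t$ is isomorphic to $X$ in codimension one. It is locally factorial, with Picard group $\ZZ\lambda\oplus\ZZ\delta$.
\end{cor}

\begin{proof}
The first claim follows from Propositions \ref{codim} and \ref{blowup}. So the class group of $M_t$ has basis $H=g\delta-\lambda$ and $Z=(g-1)\delta-\lambda$, and both classes are Cartier.
\end{proof}

\subsection{The theta line bundles and the canonical line bundle}

For rational $s$ put
\[
\Theta_s=(s+g-1)\delta-\lambda=sH-(s-1)Z .
\]
Let $F$ be a bundle on $C$ of rank $k$ and slope $s+g-1$. In the Grothendieck group of $C$, the class of $F^*$ is $k[\cO_C]$ minus a zero-cycle of degree $\deg F$. Hence
\begin{equation}\label{det}
k\Theta_s=-\det R\pi_*\cHom(F,\cV).
\end{equation}
Since $Y$ has codimension $N-r$, we also have
\begin{equation}\label{can}
-K_X=(N+1)H-(N-r-1)Z=(r+2)\Theta_{t_0}.
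\end{equation}

\begin{prop}\label{ample}
Let $t\in(1,T')$ be regular. Then $\Theta_s$ is semiample on $M_t$ for every rational $s$ in the closure of the chamber of $t$, and $\Theta_t$ is ample on $M_t$.
\end{prop}

\begin{proof}
Let $(V,\phi)\in M_t$ and $K=\ker\phi$. Then $\mu_{\max}(K)\leq s+2g-2\leq\mu_{\min}(V)$. We first find a bundle $F$ of slope $s+g-1$ with
\[
\Hom(F,K)=0,\qquad\Ext^1(F,V)=0 .
\]
By a theorem of Faltings \cite{Fal93}, for each semistable bundle $G$ there is a bundle $F_G\neq0$ with $\Hom(F_G,G)=\Ext^1(F_G,G)=0$. The slope of $F_G$ is that of $G$ minus $g-1$. Apply this to the Harder--Narasimhan factors $G$ of $K$ and of $V$. Taking direct sums, we may give all the $F_G$ the same rank $k$, with $ks\in\ZZ$.

For a factor of $K$, enlarge $F_G$ to a bundle of rank $k$ and slope $s+g-1$. This preserves the vanishing of $\Hom$. For a factor of $V$, pass to a subsheaf of that rank and slope. This preserves the vanishing of $\Ext^1$. The stack of bundles of given rank and degree is irreducible, so a general $F$ has all these vanishing properties, as required.

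Now $\Hom(F,V)$ injects into $\Hom(F,E)$. Choose a map $R\Hom(F,E)\to\CC^h$ which restricts to an isomorphism on $\Hom(F,V)$. On $M_t$ it induces a map
\[
R\pi_*\cHom(F,\cV)\longrightarrow\cO^h .
\]
Up to a shift, its cone is locally a map between two bundles of equal rank. The determinant of this map is a global section of $k\Theta_s$ by \eqref{det}, and it does not vanish at $(V,\phi)$. So $\Theta_s$ is semiample.

By Corollary \ref{sqm}, $\Theta_t$ then lies in the interior of the nef cone of $M_t$. So it is ample.
\end{proof}

\begin{cor}\label{weak}
There is a regular $t\in(1,T')$ such that $-K_{M_t}$ is semiample and big.
\end{cor}

\begin{proof}
Choose a regular $t$ slightly larger than $t_0$. By \eqref{can} and Corollary \ref{sqm}, $-K_{M_t}=(r+2)\Theta_{t_0}$, which is semiample by Proposition \ref{ample}. It is big, as $\Theta_{t_0}$ is a convex combination of the big classes $\Theta_1=H$ and $\Theta_t$.
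\end{proof}

\section{Fano type varieties and Main theorem}\label{sec:main}

\begin{defn}
A normal projective variety $M$ is of \emph{Fano type} if there is an effective $\QQ$-divisor $\Delta$ such that $(M,\Delta)$ is klt and $-(K_M+\Delta)$ is ample.
\end{defn}

We collect the properties that we need.

\begin{thm}\label{facts}
Let $M$ be a $\QQ$-factorial complex variety of Fano type. Then:
\begin{enumerate}
\item nef line bundles on $M$ have no higher cohomology (Kawamata--Viehweg);
\item the Cox ring of $M$ is finitely generated \cite{BCHM10} and has log terminal singularities \cite{GOST15};
\item $M$ is of globally $F$-regular type \cite{SS10}.
\end{enumerate}
\end{thm}

We write $I^{(m)}_a$ for the part of degree $a$ of the $m$-th symbolic power of the ideal of $Y$. Thus $I^{(m)}_a=H^0(X,aH-mZ)$. Recall that $T=(d-2r(g-1))/(r+1)$.

\begin{thm}\label{main}
Let $E$ satisfy \eqref{hyp}.
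\begin{enumerate}
\item $X$ is of Fano type. In particular it is a Mori dream space of globally $F$-regular type.
\item The algebra $\bigoplus_{m\geq0}I^{(m)}$ is finitely generated and has rational singularities. In particular it is normal and Cohen--Macaulay.
\end{enumerate}
Assume moreover that $g\geq2$.
\begin{enumerate}
\setcounter{enumi}{2}
\item The effective cone of $X$ is spanned by $Z$ and $TH-(T-1)Z$. The small $\QQ$-factorial modifications of $X$ are the varieties $M_t$ with $t\in(1,T)$ regular.
\item Let $a,m\geq1$ and $k=a-m$. Then $\dim I^{(m)}_a$ depends only on $g,r,d,a,m$. It is zero if $a>kT$. If $a=kT$, then $I^{(m)}_a$ is the space of theta functions of level $k$ on the moduli space $SU_C(r+1,\Lambda)$ of semistable bundles.
\end{enumerate}
\end{thm}

\begin{cor}
Let $E$ satisfy \eqref{hyp}, let $g\geq2$, and let $\alpha_m$ be the least degree of a nonzero form in $I^{(m)}$. Then
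\[
\lim_{m\to\infty}\frac{\alpha_m}{m}=\frac{T}{T-1}=\frac{d-2r(g-1)}{d-2r(g-1)-r-1}.
\]
\end{cor}

The corollary restates the description of the effective cone. For the theorem we need one more standard fact.

\begin{lem}\label{transfer}
Let $M$ and $M'$ be $\QQ$-factorial projective varieties which are isomorphic in codimension one. If $M'$ is klt and $-K_{M'}$ is semiample and big, then $M$ is of Fano type.
\end{lem}

\begin{proof}
Choose an effective $B'\sim_{\QQ}-K_{M'}$ with $(M',B')$ klt, and let $B$ be its strict transform on $M$. The two pairs are crepant, so $(M,B)$ is klt. As $B$ is big, $B\sim_{\QQ}A+G$ with $A$ ample and $G$ effective. Take $\Delta=(1-\epsilon)B+\epsilon G$ for a small rational $\epsilon>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) By Theorem \ref{sing}, Corollaries \ref{sqm} and \ref{weak}, and Lemma \ref{transfer}, every $M_t$ with $t\in(1,T')$ regular is of Fano type. This includes $X$. The rest is Theorem \ref{facts}.

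(2) The Cox ring $R=\bigoplus_{a,m\in\ZZ}H^0(X,aH-mZ)$ is finitely generated and has rational singularities, by Theorem \ref{facts}. Grade it by $m$, and adjoin a variable $w$ of degree $-1$. The symbolic Rees algebra is the degree zero part of $R[w]$, that is, a ring of $\mathbb G_m$-invariants. So it is finitely generated, and it has rational singularities by Boutot's theorem \cite{Bou87}.

(3) Now $T'=T$. Let $t$ lie in the last chamber. Every $(V,\phi)\in M_t$ has $V$ semistable, so there is a morphism $f:M_t\to SU_C(r+1,\Lambda)$. If $V$ is stable, then $(V,\phi)$ is $t$-stable for every $\phi\neq0$. So $f$ is surjective, and its general fibre is the image of the space $\PP^{n-1}$ of lines in $\Hom(V,E)$.

On this $\PP^{n-1}$ the universal bundle is $V\boxtimes\cO(-1)$. So $\delta$ and $\lambda$ have degrees $-(r+1)$ and $-\chi(V)$. With $k=a-m$, the class
\begin{equation}\label{class}
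L:=aH-mZ=\big(a+k(g-1)\big)\delta-k\lambda
\end{equation}
therefore has degree $(r+1)(kT-a)$ on it. Hence $L$ has no nonzero section if $a>kT$. It has none if $a<0$ either. Since $Z$ is effective and $\Theta_T$ is semiample on $M_t$, the effective cone is as stated.

If $m<0$, then $Z$ is a fixed component of $|aH-mZ|$. So the movable cone is contained in the cone spanned by $\Theta_1$ and $\Theta_T$. The ample cone of a small $\QQ$-factorial modification of $X$ thus contains some $\Theta_t$ with $t$ regular. By Proposition \ref{ample}, that modification is $M_t$. The converse is Corollary \ref{sqm}.

(4) The case $a>kT$ has been treated. Let $a=kT$, and let $F$ be a bundle of rank $k$ with $\chi(F^*\otimes V)=0$. By \cite{DN89} it defines the theta line bundle of level $k$ on $SU_C(r+1,\Lambda)$, and by \eqref{det} the pull-back of this bundle under $f$ is $k\Theta_T=L$. The target of $f$ is normal and the general fibre is connected, so $f_*\cO=\cO$. This identifies the two spaces of sections.

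It remains to prove that $h^0(X,L)$ is constant when $a\leq kT$. In this case $k>0$ and $L=k\Theta_{a/k}$, with $1<a/k\leq T$. Choose a regular $t$ whose chamber has $a/k$ in its closure. By Proposition \ref{ample} and Theorem \ref{facts},
\begin{equation}\label{H1}
H^1(M_t,L)=0 .
\end{equation}
The pairs $(C,E)$ with given $g,r,d$ which satisfy \eqref{hyp} form an open substack of an irreducible stack. So it suffices to treat a family of such pairs over a smooth connected curve $S$. Fix $0\in S$, and let $S_j$ be its $j$-th infinitesimal neighbourhood.

The relative stack $\cP_S$ is flat over $S$. Indeed, its charts are cut out in smooth $S$-schemes by equations which form a regular sequence on each fibre, by Lemma \ref{jets}. Let $M_{t,S}\subset\cP_S$ be the open substack of $t$-stable objects, and extend $L$ to $\cP_S$ by the right side of \eqref{class}. By flatness and \eqref{H1}, every section of $L$ on $M_t$ lifts compatibly to all the $M_{t,S_j}$.

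The construction in Proposition \ref{blowup} works over $S$. It gives a morphism from the relative blow-up $X_S$ to $\cP_S$, under which $L$ pulls back to $aH-mZ$, up to a line bundle from $S$. The lifted sections pull back to the open subset of $X_{S_j}$ which maps to $M_{t,S}$. Its complement has codimension at least two, and $X_{S_j}$ is Cohen--Macaulay, so they extend to $X_{S_j}$.

Since $H^0(X_0,L)=H^0(M_t,L)$, every section on $X_0$ thus lifts to all orders. By the theorem on formal functions, $h^0(X_0,L)$ equals the rank of the direct image of $L$ on $S$. This rank does not depend on the point $0$.
\end{proof}

\end{document}
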